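\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity in perfect plasticity]{Optimal regularity of the stress rate in perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Prandtl--Reuss model without hardening in dimension $d\ge2$. For the von Mises condition, the stress rate was known to have half of a derivative in time, but only $1/3-\delta$ derivatives in space. We prove that in the interior it has half of a spatial derivative, uniformly along the viscoplastic approximation, and that this exponent is optimal. The result holds for every uniformly convex yield set, smooth or not. For an arbitrary convex yield set, the stress itself has half of a derivative in the interior. This is optimal as well, so that the interior $W^{1,2}$ regularity fails for general yield sets, even with smooth data. Finally, we consider the boundary. For the von Mises condition in a Lipschitz domain, the stress has any number of derivatives below $1/3$ and its rate any number below $1/8$. On the other hand, the stress need not belong to $W^{1,2}$ up to the boundary, even in a smooth convex domain with smooth data.
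\end{abstract}

\maketitle

\section{Introduction}
This paper is about the differentiability of the Cauchy stress and of its time derivative in quasi-static perfect plasticity. For models with hardening, Bul\'i\v{c}ek, Frehse and Specovius-Neugebauer \cite{BFS} estimated half of a derivative of the stress rate by testing the flow rule with integrated space-time shifts. Our main goal is to carry this idea over to the model without hardening, where the strain rate is only a measure, and to determine the optimal exponent there.

\subsection{Physical background}
The body occupies a bounded Lipschitz domain $\mO\subset\R^d$. Its displacement is $u$, the linearized strain is $\eps(u)=\frac12(\nabla u+\nabla u^T)$ and the stress is $\sigma$. A dot denotes the derivative with respect to the loading parameter $t\in(0,T)$, and $\tau_D$ is the trace-free part of a symmetric matrix $\tau$. The elastic response is given by a constant, symmetric and positive definite fourth order tensor $A$. The yield set $K$ is a compact convex subset of the trace-free symmetric matrices with $0$ in its interior, and $N_K$ is its normal cone in that space. The Prandtl--Reuss model reads
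\begin{equation}\label{PR}
-\diver\sigma=f,\qquad \eps(\dot u)=A\dot\sigma+\dot e_p,\qquad \sigma_D\in K,\qquad \dot e_p\in N_K(\sigma_D).
\end{equation}
The von Mises condition is the case in which $K$ is a ball centered at the origin.

We measure the convexity of $K$ by an exponent $q\in[2,\infty]$. If $q<\infty$, we assume that for some $c_K>0$
\begin{equation}\label{conv}
n:(\pi-\pi')\ge c_K|n|\,|\pi-\pi'|^q\qquad\text{for all }\pi,\pi'\in K,\ n\in N_K(\pi).
\end{equation}
The value $q=\infty$ means that nothing is assumed. We set
$$
\gamma:=\frac{q}{q-1}\in[1,2],\qquad \gamma:=1\ \text{ if }q=\infty .
$$
We have $\gamma=2$ for the von Mises and Hill conditions, for all sets whose boundary is of class $\mathcal C^2$ with positive definite second fundamental form, and for finite intersections of such sets. Polyhedral sets correspond to $\gamma=1$.

\subsection{Weak formulation of the problem and the main results}
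The displacement $u_0$ is prescribed on a nonempty relatively open set $\partial\mO_D\subset\partial\mO$. The body force and the traction on the remaining part of the boundary are represented by a symmetric field $\chi$. We denote
\begin{align*}
\mathcal V&:=\{w\in W^{1,2}(\mO;\R^d);\ w=0\text{ on }\partial\mO_D\},\\
\mathcal S&:=\Big\{\tau\in L^2(\mO;\R^{d\times d}_{sym});\ \int_\mO\tau:\eps(w)\dd x=0\text{ for all }w\in\mathcal V\Big\},\\
\mathcal F(t)&:=\{\tau\in\chi(t)+\mathcal S;\ \tau_D\in K\text{ a.e. in }\mO\}.
\end{align*}
For the data and the initial stress $\sigma_0$ we assume
\begin{equation}\label{data}
\begin{gathered}
u_0\in W^{2,2}(0,T;W^{1,2}(\mO)),\qquad \chi,\dot\chi,\ddot\chi\in L^\infty((0,T)\times\mO),\\
f:=-\diver\chi\in L^\infty(0,T;W^{2,d}(\mO)),\qquad \sigma_0\in\mathcal F(0)\cap W^{1,2}(\mO).
\end{gathered}
\end{equation}
We also assume the safe load condition: there is $\alpha>0$ such that almost everywhere
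\begin{equation}\label{SL}
\chi_D+\tau\in K\qquad\text{for all trace-free symmetric }\tau\text{ with }|\tau|\le\alpha .
\end{equation}

\begin{Def}\label{D1}
A function $\sigma\in W^{1,2}(0,T;L^2(\mO))$ with $\sigma(0)=\sigma_0$ is a weak solution to \eqref{PR} if, for almost all $t$, we have $\sigma(t)\in\mathcal F(t)$ and
\begin{equation}\label{VI}
\int_\mO(A\dot\sigma(t)-\eps(\dot u_0(t))):(\sigma(t)-\tau)\dd x\le0\qquad\text{for all }\tau\in\mathcal F(t).
\end{equation}
\end{Def}

The weak solution exists and is unique, see \cite{Jo,Su}. We approximate it by the Perzyna model. For $\mu\in(0,1]$ let $\Phi(\tau):=\frac1{2\mu}\dist^2(\tau_D,K)$. We look for a stress $\sigma^\mu$ and a velocity $v^\mu$ such that
\begin{equation}\label{Per}
A\dot\sigma^\mu+\Phi'(\sigma^\mu)=\eps(v^\mu),\quad \sigma^\mu-\chi\in\mathcal S,\quad v^\mu-\dot u_0\in\mathcal V,\quad\sigma^\mu(0)=\sigma_0 .
\end{equation}
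For shifts we write $\Delta_zw(x):=w(x+z)-w(x)$ and $\Delta_t^kw(t):=w(t+k)-w(t)$.

\begin{Theorem}[Interior and time regularity]\label{T1}
Assume \eqref{conv}--\eqref{SL}. Then \eqref{Per} has a unique solution, and $\sigma^\mu$ converges weakly in $W^{1,2}(0,T;L^2(\mO))$ to the weak solution $\sigma$ as $\mu\to0_+$. For every compact $\tilde\mO\subset\mO$ there are $C,h_0>0$, independent of $\mu$, such that for $|y|\le h_0$ and $k\in(0,T)$
\begin{align}
\sup_{t\in(0,T)}\|\Delta_y\sigma^\mu(t)\|^2_{L^2(\tilde\mO)}&\le C|y|^{\gamma},\label{E1}\\
\int_0^T\|\Delta_y\dot\sigma^\mu\|^2_{L^2(\tilde\mO)}\dd t&\le C|y|^{\gamma/2},\label{E2}\\
\int_0^{T-k}\|\Delta_t^k\dot\sigma^\mu\|^2_{L^2(\mO)}\dd t&\le Ck.\label{E3}
\end{align}
The same estimates hold for $\sigma$. In particular, for the von Mises condition, $\dot\sigma$ belongs to the Nikolskii space $N^{\frac12,2}((0,T)\times\tilde\mO)$.
\end{Theorem}

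\begin{Theorem}[Regularity up to the boundary]\label{T2}
Under the same assumptions,
\begin{align*}
\sigma&\in L^\infty(0,T;W^{\beta,2}(\mO))&&\text{for all }\beta<\frac{\gamma}{2(\gamma+1)},\\
\dot\sigma&\in L^2(0,T;W^{\beta,2}(\mO))&&\text{for all }\beta<\frac{\gamma}{2(3\gamma+2)}.
\end{align*}
For the von Mises condition the two thresholds are $\frac13$ and $\frac18$.
\end{Theorem}

\begin{Theorem}[Limits of regularity]\label{T3}
Let $A$ be the identity, $\partial\mO_D=\partial\mO$ and $\chi=0$. Each of the following situations occurs with $\mO$, $u_0$ and $\sigma_0$ of class $\mathcal C^\infty$.
\begin{enumerate}
\item[(i)] For $d\ge3$ and the von Mises condition, the exponents in \eqref{E2} and \eqref{E3} cannot be increased.
\item[(ii)] For $d\ge2$, $K=\{\tau=\tau_D;\ \max_{i,j}|\tau_{ij}|\le1\}$ and any given $\beta>\frac12$, we have $\sigma(t)\notin W^{\beta,2}_{loc}(\mO)$ for all $t>0$.
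\item[(iii)] For $d\ge2$, the von Mises condition and a convex domain $\mO$, we have $\sigma(t)\notin W^{1,2}(\mO)$ on a time interval of positive length.
\end{enumerate}
\end{Theorem}

We now compare these statements with earlier work. For the von Mises condition, the interior $W^{1,2}$ regularity of the stress is due to Seregin \cite{Se87} in the static (Hencky) case, and to Bensoussan and Frehse \cite{BeFr} and Demyanov \cite{De} for \eqref{PR}. Babadjian, Giacomini and Mora \cite{BGM} extended it to $\mathcal C^2$ yield surfaces with positive definite second fundamental form; see \cite{BM} for planar pressure dependent criteria. For these surfaces, \eqref{E1} therefore only recovers a known result. What is new in \eqref{E1} is that neither smoothness nor curvature is required. By Theorem~\ref{T3}(ii), $\frac12$ is the best exponent valid for all convex sets. The set used there is anisotropic, so the example says nothing about the Tresca condition.

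The main novelty is \eqref{E2}. For the von Mises condition, Frehse and Specovius-Neugebauer \cite{FSa} proved that $\dot\sigma$ has $\frac12-\delta$ derivatives in time and $\frac13-\delta$ derivatives in space. Bul\'i\v cek and Frehse \cite{BuFr} then obtained the uniform time estimate \eqref{E3}. The order $\frac13$ is what interpolation between \eqref{E1} and \eqref{E3} gives. To our knowledge, the spatial order $\frac12$ has so far been reached only with hardening \cite{FSb,BFS}. Theorems~\ref{T1} and~\ref{T3}(i) close this gap.

Near the boundary, tangential derivatives are controlled in special geometries \cite{FM,BFM}, and Knees \cite{Kn} obtained $\frac12-\delta$ derivatives for the Hencky model. We know of no earlier global fractional estimate for \eqref{PR} in general domains. Concerning the question whether $\sigma\in W^{1,2}(\mO)$, Seregin \cite{Se99} showed that the method used in the interior breaks down in non-convex bodies. Theorem~\ref{T3}(iii) answers the question negatively for the solution itself. We do not claim that the exponents of Theorem~\ref{T2} are optimal, and we do not prove optimality of \eqref{E1} for $2<q<\infty$ or of \eqref{E2} for $q>2$.

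Three ideas are taken from \cite{BFS}, which builds on \cite{FSb,FrSc}: testing with integrated shifts, using convexity to give a sign to the term shifted in both space and time, and gaining smallness of $\dot\sigma$ by interpolation in time. In \cite{BFS}, the terms produced by localization are estimated through $\|\nabla\dot u\|_2$, which is not available without hardening. We replace the shift in a fixed direction by a radial average. The difference between a function and this average is the Laplacian of a compactly supported potential. This allows us to apply to finite differences the integration by parts and the elimination of the pressure that \cite{Se87,BeFr} apply to derivatives. The outcome is Lemma~\ref{flux}, in which the velocity and the stress may be taken at different times.

\section{Proof of Theorem~\ref{T1}}
We omit the superscript $\mu$. The constant $C$ is independent of $\mu$, of time, and of the parameters $h,r,k$ introduced below. If we extend $w=u_0,\chi$ by $w(T+t):=2w(T)-w(T-t)$, then \eqref{data} and \eqref{SL} remain valid on a slightly longer interval, with $\alpha/2$ in place of $\alpha$. It is therefore enough to prove Theorems~\ref{T1} and~\ref{T2} with $T$ replaced by an arbitrary fixed $T'<T$.

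\subsection{Basic uniform estimates}
Let $\pi$ be the projection of $\sigma_D$ onto $K$, and let $p:=\Phi'(\sigma)$. Then
\begin{equation}\label{split}
\sigma_D=\pi+\mu p,\qquad p\in N_K(\pi),\qquad\Phi(\sigma)=\frac\mu2|p|^2 .
\end{equation}
By the Korn inequality, $\mathcal S^\perp=\eps(\mathcal V)$. Hence, with $F:=\eps(\dot u_0)-A\dot\chi$, the equation in \eqref{Per} is equivalent to
\begin{equation}\label{weak}
\int_\mO(A(\dot\sigma-\dot\chi)+p-F):\tau\dd x=0\qquad\text{for all }\tau\in\mathcal S .
\end{equation}
This is an ordinary differential equation in $\mathcal S$ with a globally Lipschitz nonlinearity. It has a unique solution, and $\sigma\in\mathcal C^1([0,T];L^2)$.

We first take $\tau=\sigma-\chi$. By \eqref{SL} and \eqref{split} we have $p:(\sigma-\chi)\ge\alpha|p|+\mu|p|^2$. The Gronwall lemma then bounds $\sup_t\|\sigma\|_2$ and $\int_0^T(\|p\|_1+\mu\|p\|_2^2)\dd t$. Next we take $\tau=\dot\sigma-\dot\chi$ and use $p:\dot\sigma=\partial_t\Phi(\sigma)$, $\Phi(\sigma_0)=0$ and $|p:\dot\chi|\le C|p|$. Altogether,
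\begin{equation}\label{apriori}
\begin{gathered}
\sup_t\big(\|\sigma\|_2^2+\mu\|p\|_2^2\big)+\int_0^T\Lambda\dd t\le C,\\
\text{where}\quad\Lambda(t):=1+\|\dot\sigma\|_2^2+\|p\|_1+\mu\|p\|_2^2 .
\end{gathered}
\end{equation}

The passage $\mu\to0_+$ is the classical one \cite{Jo,Su}. Since $\|\sigma_D-\pi\|_2\le C\sqrt\mu$, every weak limit takes values in $\mathcal F(t)$. Since $p:(\sigma-\tau)\ge0$ whenever $\tau_D\in K$, the approximations satisfy \eqref{VI} integrated over $(0,T)$, for time dependent admissible $\tau$. This form is equivalent to \eqref{VI} and is preserved by weak lower semicontinuity. Uniqueness gives convergence of the whole family.

We turn to the velocity. The $L^2$ Korn inequality, the inequality $\|w\|_{d'}\le C\|\eps(w)\|_1$ for $w\in\mathcal V$ with $d'=\frac d{d-1}$ (see \cite{Te}), and $\tr p=0$ give
\begin{equation}\label{vel}
\|v\|_{d'}+\|\eps(v)\|_1+\|\diver v\|_2+\sqrt\mu\,\|v\|_{1,2}\le C\Lambda .
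\end{equation}
Let $\mO^r:=\{x\in\mO;\ \dist(x,\partial\mO)>r\}$ and $\Sigma_r:=\mO\setminus\mO^r$. We have
$$
\|v\|_{L^1(\Sigma_r)}\le Cr(\|v\|_1+\|\eps(v)\|_1).
$$
Indeed, in each boundary chart there are $d$ independent directions $e$ uniformly transversal to $\partial\mO$, and it suffices to integrate $\partial_e(v\cdot e)=\eps(v)e\cdot e$ along them.

We fix $m\in[d,\infty)$, set $\delta:=d/m$ and $m':=\frac m{m-1}$, and allow $C$ to depend on $m$. Interpolation between $L^1$ and $L^{d'}$, and the Nash inequality $\|v\|_2\le C\|v\|_1^{2/(d+2)}\|v\|_{1,2}^{d/(d+2)}$, yield
\begin{equation}\label{vel2}
\|v\|_{L^{m'}(\Sigma_{4r})}\le Cr^{1-\delta}\Lambda,\qquad\sqrt\mu\,\|v\|_2\le C\mu^{\frac1{d+2}}\Lambda .
\end{equation}

We also need that, for all $t$ and all symmetric $w\in L^2(\mO)$,
\begin{equation}\label{dual}
\Big|\int_\mO\sigma(t):w\dd x\Big|\le C\big(\|w\|_{m'}+\sqrt\mu\,\|w\|_2\big).
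\end{equation}
For $\sigma_D$ this follows from \eqref{split} and \eqref{apriori}. For the trace, write $\tr w=c+\diver\varphi$, where $c$ is the mean value of $\tr w$ and $\varphi\in W^{1,2}_0(\mO)$ is given by the Bogovskii operator. Then $\|\varphi\|_{1,\ell}\le C\|w\|_\ell$ for $\ell=m'$ and $\ell=2$, see \cite{Ga}. The constant $c$ contributes at most $C\|w\|_1$, and
$$
\frac1d\int_\mO\tr\sigma\diver\varphi\dd x=\int_\mO f\cdot\varphi-\sigma_D:\nabla\varphi\dd x .
$$
This reduces the claim to the case of $\sigma_D$.

Finally, if $\sigma'$ is another symmetric matrix, with corresponding $\pi'$ and $p'$, then \eqref{split} gives
\begin{equation}\label{breg}
b(\sigma,\sigma'):=\Phi(\sigma')-\Phi(\sigma)-p:(\sigma'-\sigma)=\frac\mu2|p'-p|^2+p:(\pi-\pi').
\end{equation}
Both terms on the right are nonnegative.

\subsection{Uniform spatial estimates for $\sigma$}
Let $0<h\le r\le1$. Choose $\theta\in\mathcal C_c^\infty(\mO^{2r})$ with $0\le\theta\le1$, $\theta=1$ on $\mO^{4r}$ and $|\nabla^j\theta|\le Cr^{-j}$ for $j\le3$. Set $\eta:=\theta^2$.

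Let $\omega$ be the area of the unit sphere. We use the probability density
$$
\rho(z):=\frac{|z|^{1-d}}{\omega h}\quad\text{on }B_h,
$$
and write $\langle G\rangle:=\int_{B_h}G(z)\rho(z)\dd z$. Further,
$$
Mw(x):=\langle w(x+z)\rangle,\qquad Lw:=w-Mw .
$$
Define $\Gamma(z):=\frac1{\omega h}\int_{|z|}^h(h-\varrho)\varrho^{1-d}\dd\varrho$ in $B_h$, and extend $\Gamma$ and $\rho$ by zero. A direct computation gives
$$
\nabla\Gamma=-(h-|z|)\frac z{|z|}\rho,\qquad\Delta\Gamma=\rho-\delta_0,\qquad\|\Gamma\|_1=\frac{h^2}{6d},
$$
where $\delta_0$ is the Dirac mass. Since $\nabla\Gamma$ has mean zero, for every $w\in L^2(\mO)$ and every constant $c$ we have on $\mO^r$
\begin{equation}\label{pot}
Lw=-\Delta(\Gamma*w),\qquad|\nabla(\Gamma*w)(x)|\le h\langle|w(x+z)-c|\rangle .
\end{equation}

Differences are measured by the symmetric form
$$
[w_1,w_2]:=\int_\mO\eta\,\langle A\Delta_zw_1:\Delta_zw_2\rangle\dd x,\qquad[w]^2:=[w,w]\le C\|w\|_2^2 .
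$$
The substitution $(x,z)\mapsto(x+z,-z)$ shows that
$$
2\int_\mO\eta Aw_1:Lw_2\dd x=\int\langle A\Delta_z(\eta w_1):\Delta_zw_2\rangle\dd x .
$$
We have $\Delta_z(\eta w_1)=\eta\Delta_zw_1+w_1(x+z)\Delta_z\eta$ and $|\Delta_z\eta|\le C\frac hr(\theta+\frac hr)$. Therefore
\begin{equation}\label{sym}
\Big|2\int_\mO\eta Aw_1:Lw_2\dd x-[w_1,w_2]\Big|\le C\frac hr\|w_1\|_2\Big([w_2]+\frac hr\|w_2\|_2\Big).
\end{equation}

For two times $t,s$ we define
$$
B(t,s):=\int_\mO\eta(x)\big\langle b(\sigma(t,x),\sigma(s,x+z))\big\rangle\dd x\ge0 .
$$
All errors will be expressed by the number
$$
\E:=\Big(\frac hr\Big)^\gamma r^{-\delta}+\frac{h^2}{r^3}\mu^{\frac1{d+2}}\ \ge\ \frac{h^2}{r^2}.
$$
The following lemma replaces the $L^2$ bound for the velocity gradient.

\begin{Lemma}\label{flux}
For all $t,s\in[0,T]$,
\begin{equation}\label{fluxest}
\Big|\int_\mO\eta\,\eps(v(t)):L\sigma(s)\dd x\Big|\le\frac12B(t,s)+[\sigma(s)]^2+C\E\Lambda(t).
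\end{equation}
\end{Lemma}

\begin{proof}
Let $\psi:=\Gamma*\sigma(s)$ and $g:=\Gamma*f(s)$. Then $\psi\in W^{2,2}_{loc}(\mO^r)$ and $\diver\psi=-g$. On $\mO^r$ we also have
$$
\|\psi\|_2+\|g\|_{2,d}+\|g\|_\infty\le Ch^2 .
$$
We write $v=v(t)$ and $\eps=\eps(v)$, and sum over repeated indices. In deriving the identity \eqref{four} below we may assume that $v$ is smooth, since both sides are continuous with respect to $v\in W^{1,2}$. By \eqref{pot} and two integrations by parts,
$$
\int\eta\,\eps:L\sigma(s)=\int\partial_l\eta\,\eps_{ij}\partial_l\psi_{ij}-\int\partial_j\eta\,\partial_lv_i\partial_l\psi_{ij}+\int\eta\,\partial_lv_i\partial_lg_i .
$$
In the middle term we insert $\partial_lv_i=2\eps_{il}-\partial_iv_l$. Integrating by parts in $x_i$ and then in $x_l$, we find
$$
\int\partial_j\eta\,\partial_iv_l\partial_l\psi_{ij}=\int\psi_{ij}\partial_l(v_l\partial_{ij}\eta)+\int v_l\partial_j\eta\,\partial_lg_j .
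$$
Hence
\begin{equation}\label{four}
\begin{split}
\int\eta\,\eps:L\sigma(s)&=\int(\partial_l\eta\,\eps_{ij}-2\partial_j\eta\,\eps_{il})\partial_l\psi_{ij}+\int\diver v\;\psi:\nabla^2\eta\\
&\quad+\int\psi:(v\cdot\nabla)\nabla^2\eta+\int\big(v_l\partial_j\eta\,\partial_lg_j-v_i\diver(\eta\nabla g_i)\big)\\
&=:I_1+I_2+I_3+I_4 .
\end{split}
\end{equation}

By \eqref{vel}, $|I_2|+|I_4|\le Ch^2r^{-2}\Lambda(t)$. In $I_3$ we move the convolution to the second factor, which is supported in $\Sigma_{4r}$. Then \eqref{dual} and \eqref{vel2} give
$$
|I_3|\le Ch^2r^{-3}\big(\|v\|_{L^{m'}(\Sigma_{4r})}+\sqrt\mu\,\|v\|_2\big)\le C\E\Lambda(t).
$$

It remains to estimate $I_1$. From the equation,
$$
|I_1|\le\frac Cr\int_\mO\theta\,(|\dot\sigma(t)|+|p(t)|)\,|\nabla\psi|\dd x .
$$
For the part with $\dot\sigma$ we use \eqref{pot} with $c=\sigma(s,x)$. By the Young inequality, this part is at most $[\sigma(s)]^2+Ch^2r^{-2}\Lambda(t)$.

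For the part with $p$ we eliminate the pressure by $\frac1d\nabla\tr\psi=-g-\diver\psi_D$. We then apply \eqref{pot} to $\sigma_D(s)$ with $c=\sigma_D(t,x)$. Let unprimed quantities be evaluated at $(t,x)$ and primed ones at $(s,x+z)$. We obtain
$$
|\nabla\psi(x)|\le Ch\big\langle|\pi'-\pi|+\mu|p'-p|\big\rangle+Ch^2 .
$$
The last summand contributes at most $Ch^2r^{-1}\Lambda(t)$. For the other two we have
\begin{align*}
C\frac hr\theta\,|p|\,\mu|p'-p|&\le\frac{\theta^2}{4}\mu|p'-p|^2+C\frac{h^2}{r^2}\mu|p|^2,\\
C\frac hr\theta\,|p|\,|\pi'-\pi|&\le\frac{\theta^2}2\,p:(\pi-\pi')+C\Big(\frac hr\Big)^\gamma|p| .
\end{align*}
If $q<\infty$, the second line follows from $\theta\le\theta^{2/q}$, the Young inequality and \eqref{conv}. If $q=\infty$, it follows from the boundedness of $K$. By \eqref{breg}, the first terms on the right add up to $\frac12\eta\, b$. Averaging in $z$ and integrating in $x$ completes the proof.
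\end{proof}

We now multiply \eqref{Per} by $\eta L\sigma(t)$. The definition of $B$ gives
\begin{equation}\label{same}
\int_\mO\eta\,p(t):L\sigma(t)\dd x=B(t,t)-\int_\mO(M\eta-\eta)\Phi(\sigma(t))\dd x .
\end{equation}
Since $\rho$ is even, $|M\eta-\eta|\le Ch^2r^{-2}$. By \eqref{apriori}, the last integral is therefore bounded by $C\E$ at every time. Using \eqref{sym} for the elastic term and Lemma~\ref{flux} with $s=t$, we get
$$
\frac14\frac{\rm d}{{\rm d}t}[\sigma]^2+\frac12B(t,t)\le C[\sigma]^2+C\E\Lambda .
$$
Because $[\sigma_0]^2\le Ch^2$, the Gronwall lemma implies
\begin{equation}\label{space}
\sup_{t\in[0,T]}[\sigma(t)]^2+\int_0^TB(t,t)\dd t\le C\E .
\end{equation}

\subsection{Fractional time regularity for $\dot\sigma$}
Here we follow \cite{BuFr,BFS}, but we retain the remainder in the convexity inequality, which is needed in the next subsection. Set
$$
R(t,k):=\int_\mO b(\sigma(t,x),\sigma(t+k,x))\dd x\ge0 .
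$$
Fix $T''\in(T',T)$ and a smooth function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,T']$ and $\zeta=0$ on $[T'',\infty)$. Let $0<k\le k_0:=\min\{1,T-T''\}$.

With $\xi:=\dot\sigma-\dot\chi$, we use in \eqref{weak} the test function
$$
\int_0^k\Delta_t^s\xi\dd s=\Delta^k_t(\sigma-\chi)-k(\dot\sigma-\dot\chi)\in\mathcal S .
$$
Denote
$$
\Psi:=\int_\mO\Phi(\sigma)\dd x,\qquad H:=\int_\mO\tfrac12A\xi:\xi-F:\xi\dd x .
$$
We have
\begin{align*}
-A\xi:\Delta_t^s\xi&=\tfrac12A\Delta_t^s\xi:\Delta_t^s\xi-\tfrac12\Delta_t^s(A\xi:\xi),\\
F:\Delta_t^s\xi&=\Delta_t^s(F:\xi)-\Delta_t^sF:\xi(t+s).
\end{align*}
Together with the definition of $R$, this leads to the identity
\begin{equation}\label{timeid}
\begin{split}
&\frac12\int_0^k\!\int_\mO A\Delta_t^s\xi:\Delta_t^s\xi\dd x\dd s+R(t,k)=\int_0^k\Delta_t^sH\dd s+(\Delta_t^k\Psi-k\dot\Psi)\\
&\qquad-\int_\mO p:(\Delta_t^k\chi-k\dot\chi)\dd x+\int_0^k\!\int_\mO\Delta_t^sF:\xi(t+s)\dd x\dd s .
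\end{split}
\end{equation}
We multiply it by $\zeta$ and integrate over $(0,T'')$. By \eqref{data} and \eqref{apriori}, the last two terms contribute at most $Ck^2$. Since $H\ge-C$ and $\int_0^T|H|\dd t\le C$,
$$
\int_0^{T''}\zeta\Delta_t^sH\dd t=\int_0^T(\zeta(t-s)-\zeta(t))H\dd t-\int_0^sH\dd t\le Cs .
$$
Similarly, since $0\le\Psi\le C$ and $\Psi(0)=0$,
$$
\int_0^{T''}\zeta(\Delta_t^k\Psi-k\dot\Psi)\dd t=\int_0^T(\zeta(t-k)-\zeta(t)+k\dot\zeta(t))\Psi\dd t-\int_0^k\Psi\dd t\le Ck^2 .
$$
As $\|\Delta_t^s\dot\chi\|_2\le Cs$, we conclude that
\begin{equation}\label{time}
\int_0^{T'}\Big(\int_0^k\|\Delta_t^s\dot\sigma\|_2^2\dd s+R(t,k)\Big)\dd t\le Ck^2 .
\end{equation}

To deduce \eqref{E3}, we write $\Delta_t^k\dot\sigma(t)=\Delta_t^{k-s}\dot\sigma(t+s)+\Delta_t^s\dot\sigma(t)$ and average over $s\in(0,k)$, as in \cite{FrSc}. For $k>k_0$ the estimate follows directly from \eqref{apriori}. By the Jensen inequality, \eqref{time} also shows that the difference quotient $D:=k^{-1}\Delta_t^k\sigma$ satisfies
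\begin{equation}\label{quot}
\int_0^{T'}\|D-\dot\sigma\|_2^2\dd t\le Ck .
\end{equation}

\subsection{Fractional spatial regularity for $\dot\sigma$}
We claim that
\begin{equation}\label{rate}
\int_0^{T'}[\dot\sigma]^2\dd t\le C\sqrt\E .
\end{equation}
If $\sqrt\E>k_0$, this follows from \eqref{apriori}. Otherwise we choose $k:=\sqrt\E$ and multiply \eqref{Per} at time $t$ by
$$
k\eta LD=\eta L\sigma(t+k)-\eta L\sigma(t).
$$
The critical term is the product of $p(t)$ with $L\sigma(t+k)$. We split
$$
-L\sigma(t+k)=\big(M\sigma(t+k)-\sigma(t)\big)-\big(\sigma(t+k)-\sigma(t)\big).
$$
The first bracket is a shift in both space and time, and it produces a term of the good sign. The second is a pure time shift. Indeed, by \eqref{breg} and $0\le\eta\le1$,
$$
-\int_\mO\eta\,p(t):L\sigma(t+k)\dd x\le-B(t,t+k)+R(t,k)+\int_\mO(M\eta-\eta)\Phi(\sigma(t+k))\dd x .
$$
The last integral is again bounded by $C\E$. The product of $p(t)$ with $L\sigma(t)$ is given by \eqref{same}. The two terms containing $\eps(v(t))$ are estimated by Lemma~\ref{flux}, with $s=t+k$ and with $s=t$. Summing up,
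\begin{align*}
k\int_\mO\eta A\dot\sigma:LD\dd x+\frac12B(t,t+k)&\le\frac32B(t,t)+R(t,k)\\
&\quad+[\sigma(t+k)]^2+[\sigma(t)]^2+C\E\Lambda(t).
\end{align*}
By \eqref{space} and \eqref{time}, the integral of the right hand side over $(0,T')$ is at most $C(\E+k^2)\le Ck^2$. Thus
\begin{equation}\label{mixed}
\int_0^{T'}\!\int_\mO\eta A\dot\sigma:LD\dd x\dd t\le Ck .
\end{equation}
Next, $[D]^2=[\dot\sigma,D]+[D-\dot\sigma,D]$. So \eqref{sym} and the Young inequality give
$$
\frac12[D]^2\le2\int_\mO\eta A\dot\sigma:LD\dd x+C\|D-\dot\sigma\|_2^2+C\E\big(\|\dot\sigma\|_2^2+\|D\|_2^2\big).
$$
From \eqref{mixed}, \eqref{quot} and $\E=k^2\le k$ we obtain $\int_0^{T'}[D]^2\dd t\le Ck$. Using \eqref{quot} once more, we arrive at \eqref{rate}.

It remains to return from averages to single shifts. Let $|y|\le h/2$. We write $\Delta_yw(x)=\Delta_zw(x)-\Delta_{z-y}w(x+y)$ and average over $z\in B_{h/2}$. Since $\rho\ge\omega^{-1}h^{-d}$ in $B_h$, this gives
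$$
\|\Delta_yw\|^2_{L^2(\mO^{5r})}\le C[w]^2 .
$$
Now take $m=d$, fix $r$ with $\tilde\mO\subset\mO^{5r}$, and let $h=2|y|\le r$. Then $\E\le C(r)|y|^\gamma$ for all $\mu\le1$, so \eqref{space} and \eqref{rate} yield \eqref{E1} and \eqref{E2}. All estimates pass to the limit by weak lower semicontinuity. This proves Theorem~\ref{T1}.

\section{Estimates up to the boundary}
In this section we prove Theorem~\ref{T2}. Now $\sigma$ is the weak solution, and $m$ is large, so that $\delta=d/m$ is as small as we wish. Letting $\mu\to0_+$ in \eqref{space} and \eqref{rate}, we get
\begin{equation}\label{lim}
\sup_t[\sigma]^2\le C\Big(\frac hr\Big)^\gamma r^{-\delta},\qquad\int_0^{T'}[\dot\sigma]^2\dd t\le C\Big(\frac hr\Big)^{\gamma/2}r^{-\delta}.
\end{equation}
The estimate \eqref{quot} also remains valid in the limit.

\subsection{Estimate on a strip via time interpolation}
The second bound below is a variant of \cite[Lemma~3.1]{BFS}.

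\begin{Lemma}\label{strip}
For $r\in(0,1]$,
$$
\sup_t\|\sigma\|^2_{L^2(\Sigma_{5r})}\le Cr^{1-\delta},\qquad\int_0^{T'}\|\dot\sigma\|^2_{L^2(\Sigma_{5r})}\dd t\le Cr^{\frac13-\delta}.
$$
\end{Lemma}

\begin{proof}
The limit of \eqref{dual} gives $\sup_t\|\sigma\|_m\le C$. Since $|\Sigma_{5r}|\le Cr$ and $2/m\le\delta$, the first bound follows from the H\"older inequality. Together with \eqref{quot}, it implies
$$
\int_0^{T'}\|\dot\sigma\|^2_{L^2(\Sigma_{5r})}\dd t\le Ck+2\int_0^{T'}\|D\|^2_{L^2(\Sigma_{5r})}\dd t\le C\big(k+k^{-2}r^{1-\delta}\big).
$$
We choose $k=k_0r^{1/3}$.
\end{proof}

\subsection{Final estimate}
Define
$$
Q(w,h):=h^{-d}\iint_{\{x,x'\in\mO;\ |x-x'|<h\}}|w(x)-w(x')|^2\dd x\dd x' .
$$
Distinguishing the cases $x\in\mO^{4r}$ and $x\in\Sigma_{4r}$, we see that
$$
Q(w,h)\le C[w]^2+C\|w\|^2_{L^2(\Sigma_{5r})}\qquad\text{for }h\le r\le1 .
$$
We insert \eqref{lim} and Lemma~\ref{strip}. For $\sigma$ we choose $r=h^{\gamma/(\gamma+1)}$, so that $(h/r)^\gamma=r$. For $\dot\sigma$ we choose $r=h^{3\gamma/(3\gamma+2)}$, so that $(h/r)^{\gamma/2}=r^{1/3}$. This gives
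$$
\sup_tQ(\sigma,h)\le Ch^{\frac\gamma{\gamma+1}-\delta},\qquad\int_0^{T'}Q(\dot\sigma,h)\dd t\le Ch^{\frac\gamma{3\gamma+2}-\delta}.
$$
Finally, for $\beta\in(0,1)$,
$$
\|w\|^2_{W^{\beta,2}(\mO)}\le C\|w\|_2^2+C\sum_{j\ge0}4^{j\beta}Q(w,2^{-j}).
$$
Since $\delta>0$ is arbitrarily small, Theorem~\ref{T2} follows.

\section{Proof of Theorem~\ref{T3}}
We use one verification argument for all three examples. Let $\sigma\in W^{1,2}(0,T;L^2)$ satisfy $\diver\sigma=0$ and $\sigma_D\in K$. Suppose that for almost all $t$ there is $v\in W^{1,\ell}(\mO)$, with some $\ell\in(1,2]$, such that
\begin{equation}\label{verif}
v=\dot u_0\ \text{ on }\partial\mO,\qquad p:=\eps(v)-\dot\sigma\in N_K(\sigma_D)\ \text{ a.e. in }\mO .
\end{equation}
Then $\sigma$ is the weak solution with initial value $\sigma(0)$.

Indeed, for $\tau\in\mathcal F(t)$ the field $\sigma-\tau$ is divergence free and has a bounded trace-free part. By the proof of \eqref{dual}, it belongs to $L^{\ell'}(\mO)$. It is therefore orthogonal to $\eps(v-\dot u_0)$, and the left hand side of \eqref{VI} equals $-\int_\mO p:(\sigma-\tau)\dd x\le0$.

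\subsection{Jump of the stress rate}
This example is the classical torsion of a circular bar. Let $K$ and $\mO$ be unit balls, $T=2$ and $\varrho:=(x_1^2+x_2^2)^{1/2}$. Set
$$
v:=\sqrt2\,x_3(x_1e_2-x_2e_1),\qquad u_0:=tv,\qquad\sigma:=\min\{t,1/\varrho\}\,\eps(v).
$$
Then $\tr\eps(v)=0$, $|\eps(v)|=\varrho$ and $\diver\sigma=0$. In $\{t\varrho<1\}$ we have $\dot\sigma=\eps(v)$ and $p=0$. In $\{t\varrho>1\}$ we have $\dot\sigma=0$, $|\sigma|=1$ and $p=\varrho\sigma$. Hence \eqref{verif} holds.

The rate $\dot\sigma$ jumps across the moving cylinder $\varrho=1/t$. Consequently, for small $k$, small $y$ parallel to $e_1$ and $\tilde\mO=\overline{B_{3/4}}$, the left hand sides of \eqref{E2} and \eqref{E3} are bounded from below by $c|y|$ and $ck$, respectively. This proves (i).

\subsection{Interior singularity for a polyhedral yield set}
Let $n\ge3$ be odd, $T=1$ and $\hat x:=(x_2,\dots,x_d)$. Let $\mO\subset\{|x_1|<1,\ |\hat x|<2\}$ be a smooth body of revolution about the $x_1$-axis. We choose it so that, near the hyperplane $x_1=0$, it is given by $|\hat x|<1+g(x_1)$, where $g(x_1):=x_1^{1/n}$. There its boundary is the smooth graph $x_1=(|\hat x|-1)^n$. Set
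$$
\sigma:=e_1\otimes e_2+e_2\otimes e_1+t\,g(x_1)\,e_2\otimes e_2,\qquad v:=(x_2+2)\,g(x_1)\,e_2 .
$$
Then $\diver\sigma=0$, $\sigma_D\in K$ and $v\in W^{1,\ell}(\mO)$ for $\ell<\frac n{n-1}$. Moreover,
$$
p=\tfrac12(x_2+2)\,g'(x_1)\,(e_1\otimes e_2+e_2\otimes e_1).
$$
For $\tau\in K$ we have $p:(\sigma_D-\tau)=(x_2+2)g'(x_1)(1-\tau_{12})\ge0$, so $p\in N_K(\sigma_D)$.

On $\partial\mO$ near $x_1=0$ we have $g(x_1)=|\hat x|-1$. Thus the trace of $v$ is smooth, and we let $u_0$ be $t$ times a smooth extension of this trace. Then \eqref{verif} holds. Since $g\notin W^{\beta,2}$ near $0$ for $\beta\ge\frac12+\frac1n$, statement (ii) follows by taking $n$ large.

\subsection{Boundary singularity for the von Mises condition}
The singular profile below is that of Prandtl's cycloid solution for a rigid-plastic layer between rough plates \cite{Pr}. We show that it is reached by an elasto-plastic evolution with smooth data.

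Let $K$ be the unit ball, $T=2$ and $x':=(x_1,\dots,x_{d-1})$. Define
$$
a(t):=e^{-\frac1{1-t}}\ \text{ for }t<1,\qquad g(x'):=e^{-\frac1{|x'|-1}}\ \text{ for }|x'|>1,
$$
and extend both functions by zero. Let $\mO\subset\{0<x_d<\frac12\}$ be a smooth convex domain that coincides with $\{x_d>g(x')\}$ near the hyperplane $x_d=0$. Denote
$$
S:=\tfrac1{\sqrt2}(e_1\otimes e_d+e_d\otimes e_1),\qquad I':=I-e_d\otimes e_d,\qquad c:=\sqrt{\tfrac d{d-1}} .
$$
The matrices $S$ and $(cI')_D=\frac cd\big(I'-(d-1)e_d\otimes e_d\big)$ are orthonormal. With $y:=a(t)+x_d\in(0,1)$ and $w(y):=\sqrt{y(2-y)}$, set
$$
\sigma:=\frac{x_1}{\sqrt2}I+(1-y)S+c\,w(y)I' .
$$
Then $\diver\sigma=0$ and $|\sigma_D|=1$. The initial stress is smooth in $\overline\mO$, and $\dot\sigma=\dot a(-S+cw'I')$ is bounded.

The multiplier $\lambda:=-d\,\dot a\,w'/w$ is nonnegative. Using $ww'=1-y$, we compute
$$
\dot\sigma+\lambda\sigma_D=\dot a\Big(-(1+d\,w'^2)S+c(d-1)w'\,e_d\otimes e_d\Big)=\eps(v),\qquad v:=\dot a(t)V(y),
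$$
where $V$ is a primitive of $-\sqrt2(1+d\,w'^2)e_1+c(d-1)w'e_d$. The field $v$ is smooth in $\overline\mO$ for $t<1$ and vanishes for $t\ge1$.

We check that $v$ is smooth on $[0,2]\times\partial\mO$. Only a neighborhood of the set $\{y=0\}$ matters, and there $y=a(t)+g(x')$. Every derivative of this function is bounded by $C_\kappa y^{1-\kappa}$ for each $\kappa\in(0,1)$. Also, $|V^{(j)}(y)|\le C_jy^{-j-1/2}$ for all $j\ge0$. A derivative of $\dot aV(y)$ is a sum of terms consisting of $V^{(j)}(y)$ and $j+1$ derivatives of $y$. It is therefore $O(y^{1/4})$. So all derivatives tend to zero at $\{y=0\}$, and the boundary values of $v$ are of class $\mathcal C^\infty$. We take a smooth extension of them as $\dot u_0$, and \eqref{verif} holds.

For $t\in[1,2]$ we have $|\partial_d\sigma|\ge\frac12x_d^{-1/2}$ near the flat face $\{x_d=0,\ |x'|\le1\}$. Hence $\sigma(t)\notin W^{1,2}(\mO)$, which proves (iii).

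\begin{Rem}
The field $\sigma(1)$ is also a counterexample for the Hencky model, in which $\dot\sigma$ and $\dot u_0$ in \eqref{VI} are replaced by $\sigma$ and $u_0$. With $\lambda:=d(1-w)/w\ge0$,
$$
\sigma+\lambda\sigma_D=\frac{x_1}{\sqrt2}I+cI'+(1+\lambda)(1-x_d)S-c(d-1)(1-w)\,e_d\otimes e_d .
$$
The right hand side equals $\eps(u)$, where $u$ is the sum of a quadratic polynomial and a smooth function of $\sqrt{x_d}$. Thus $u\in W^{1,\ell}(\mO)$ for $\ell<2$. Its trace is smooth because $\sqrt g$ is smooth, and the same verification applies.
\end{Rem}

\end{document}
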